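\documentclass[11pt,a4paper,oneside,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\newcommand{\wT}{\widetilde T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Wold-type decomposition and extraneous zeros]{Wold-type decomposition for left-invertible contractions and extraneous zeros}
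\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a left-invertible contraction with Cauchy dual $T'$, and let $S$ be the unilateral shift. We determine when the restriction of $T\oplus S$ to every invariant subspace has Wold-type decomposition. This happens if and only if no cyclic restriction has an extraneous zero, and if and only if one inequality holds between $\inp{(T'-T)y}{y}$ and the spectral density of $y$. Consequently, the wandering subspace theorem holds in a weighted Bergman space, radial or not, exactly when the extremal functions of cyclic subspaces have no extraneous zeros. For radial weights, finite zero sets suffice, and the criterion is an explicit inequality in the moments. For arbitrary left-invertible operators, we give a self-dual sufficient condition which contains the theorems of Richter and of Aleman, Richter and Sundberg.
\end{abstract}

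\maketitle

\section{Introduction and preliminaries}

We write $\D$ for the open unit disc, $\T$ for the unit circle, $m$ for normalized arc length on $\T$, and $S$ for the shift on the Hardy space $H^2$. Hilbert spaces are complex, operators are bounded, and invariant subspaces are closed. Let $T$ be a left-invertible operator on $\mathcal H$. The invariant subspace generated by a set $E$ is denoted by $[E]_T$ or $[E]$, and a restriction of $T$ to an invariant subspace is called a {\it part} of $T$. The {\it wandering subspace} of $T$ is $\ker T^*$, and its {\it hyper-range} is $T^\infty(\mathcal H)=\bigcap_{n\Ge0}T^n\mathcal H$. As in \cite{S2001}, $T$ has {\it Wold-type decomposition} if
\[
\mathcal H=T^\infty(\mathcal H)\oplus[\ker T^*]_T
\]
and the first summand reduces $T$ to a unitary operator. The {\it Cauchy dual} $T'=T(T^*T)^{-1}$ satisfies $T^*T'=I$, $T'\mathcal H=T\mathcal H$ and $(T')'=T$. Moreover, by \cite[Proposition~2.7]{S2001},
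\begin{equation}\label{duality}
\mathcal H\ominus[\ker T^*]_T=T'^{\infty}(\mathcal H).
\end{equation}
We say that $T$ has the {\it Beurling property} if $\mathcal M=[\mathcal M\ominus T\mathcal M]_T$ for every invariant subspace $\mathcal M$. When $T^\infty(\mathcal H)=\{0\}$, this means that all parts of $T$ have Wold-type decomposition.

Richter \cite{R1988} proved the Beurling property for the Dirichlet shift, and Aleman, Richter and Sundberg \cite{ARS1996} proved it for the Bergman shift. Shimorin \cite[Theorem~3.6]{S2001} obtained Wold-type decomposition under either of the inequalities
\begin{equation}\label{shimorin}
\|T^2x\|^2+\|x\|^2\Le 2\|Tx\|^2,\qquad \|Tx+y\|^2\Le 2(\|x\|^2+\|Ty\|^2),
\end{equation}
the second of which implies the first for $T'$. In \cite{S2003}, he established the Beurling property for the shift on the Bergman space $A^2_\alpha$ with weight $(1-|z|^2)^\alpha$, $-1<\alpha\Le1$. Further sufficient conditions appear in \cite{MR2002,O2005}. Our first result replaces the two conditions in \eqref{shimorin} by a single weaker one.

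\begin{theorem}\label{self-dual}
Let $T$ be a left-invertible operator on $\mathcal H$ such that
\begin{equation}\label{numerical}
|\inp{T^2x}{Tx}+\inp{Tx}{x}|\Le 2\|Tx\|^2,\quad x\in\mathcal H.
\end{equation}
Then every part of $T$ has Wold-type decomposition.
\end{theorem}

Inequality \eqref{numerical} says that $|\inp{(T+T')y}{y}|\Le2\|y\|^2$ for $y\in T\mathcal H$, so it holds for $T$ if and only if it holds for $T'$. By the Cauchy--Schwarz inequality, it follows from the first condition in \eqref{shimorin}, and hence also from the second. The proof of Theorem~\ref{self-dual} is independent of the rest of the paper and is given in the appendix.

There are two lines of negative results. Chavan and Trivedi \cite{CT2026} characterized the left-invertible weighted shifts on a rootless directed tree which have Wold-type decomposition. They were motivated by Shimorin's question on norm-increasing operators which are concave of higher order \cite[p.~185]{S2001}. Kujur \cite{K2026} used their shifts to answer it negatively in orders at least $4$, and Suciu \cite{Su2026} gave a counterexample in order $3$. For contractions, the Beurling property was shown to fail in $A^2_\alpha$ for $\alpha>4$ by Hedenmalm and Zhu \cite{HZ1992}, for $\alpha>\alpha_0\approx1.04$ by Hedenmalm and Perdomo \cite{HP2004}, and for all $\alpha>1$ by Lin, Xu and Yu \cite{LXY2026}.

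The last three papers use the same obstruction. We say that a left-invertible operator $T$ has an {\it extraneous zero} at $\lambda\in\D$ if $T^*k=\overline\lambda k$ for some nonzero $k\in T\mathcal H$. The functional $\inp{\cdot}{k}$ is then a point evaluation at $\lambda$ which vanishes on $[\ker T^*]_T$. Since $k$ cannot lie in a unitary summand, $T$ does not have Wold-type decomposition. This suggests the following question.

\begin{question}
For which left-invertible contractions do all parts have Wold-type decomposition? Is there any obstruction other than extraneous zeros?
\end{question}

To state the answer, we need two quantities. Let $T$ be a left-invertible contraction on $\mathcal H$. For $y\in\mathcal H$, let $\sigma_y$ be the positive measure on $\T$ with $\int z^n\,d\sigma_y=\inp{T^ny}{y}$, $n\Ge0$. If it is absolutely continuous, we denote its density by $\rho_y$. For $y=Tx$, put
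\begin{equation}\label{beta}
\beta(y)=\inp{(T'-T)y}{y}=\inp{Tx}{x}-\inp{T^2x}{Tx}.
\end{equation}
We say that $T$ {\it satisfies} $(\star)$ if
\begin{equation*}\tag{$\star$}
\overline\zeta\beta(y)\Le\esssup_{z\in\T}|z-\zeta|^2\rho_y(z)
\end{equation*}
whenever $y\in T\mathcal H$, the measure $\sigma_y$ has bounded density, $\zeta\in\T$, and $\overline\zeta\beta(y)$ is real. This condition is unchanged if $T$ is multiplied by a unimodular constant. Our main result reads as follows.

\begin{theorem}\label{main}
For a left-invertible contraction $T$, the following are equivalent$:$
\begin{itemize}
\item[(i)] for every isometry $W$, every part of $T\oplus W$ has Wold-type decomposition,
\item[(ii)] no cyclic part of $T\oplus S$ has an extraneous zero,
\item[(iii)] $T$ satisfies $(\star)$.
\end{itemize}
\end{theorem}

In Bergman spaces, the summand $S$ can be removed. By a {\it function space}, we mean a nonzero Hilbert space $\mathscr H$ of holomorphic functions on $\D$, with values in a separable Hilbert space, such that point evaluations are bounded and multiplication $M_z$ by $z$ is a left-invertible contraction. Let $0\neq f\in\mathscr H$. The maximum principle, applied on circles where $f$ has no zero, shows that each element of $[f]$ has the form $hf$ with $h$ scalar and holomorphic, and that $hf\mapsto h(\lambda)$ is bounded for $\lambda\in\D$. The space $[f]\ominus z[f]$ is spanned by an {\it extremal function} $h_ff$ with $h_f(0)=1$. The extraneous zeros of $M_z|_{[f]}$ are exactly the zeros of $h_f$.

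\begin{theorem}\label{bergman}
Let $\mathscr H$ be a function space in which $\|z^nf\|\to0$ for every $f$. Then the following are equivalent$:$
\begin{itemize}
\item[(i)] $M_z$ has the Beurling property,
\item[(ii)] $h_f$ has no zero in $\D$ for any nonzero $f\in\mathscr H$,
\item[(iii)] $M_z$ satisfies $(\star)$.
\end{itemize}
\end{theorem}

This applies to scalar and vector-valued weighted Bergman spaces, with no symmetry or smoothness assumed of the weight. For radial norms we can say more. Let $\{w_n\}_{n\Ge0}$ be a sequence such that
\begin{equation}\label{weights}
w_n\Ge w_{n+1}>0,\qquad \inf_n \frac{w_{n+1}}{w_n}>0,\qquad \lim_{n\to\infty}w_n^{1/n}=1,
\end{equation}
and let $H^2(w)$ be the scalar function space with $\|\sum a_nz^n\|^2=\sum w_n|a_n|^2$. For a finite sequence $\Lambda$ in $\D$, the functions vanishing on $\Lambda$ form a cyclic invariant subspace $I_\Lambda$. Its extremal function is, up to a constant, Hedenmalm's {\it canonical divisor} of $\Lambda$ (see \cite{H1991}).

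\begin{theorem}\label{radial}
Under the assumptions \eqref{weights}, the following are equivalent$:$
\begin{itemize}
\item[(i)] $M_z$ on $H^2(w)$ has the Beurling property,
\item[(ii)] for every finite sequence $\Lambda$ in $\D$, the canonical divisor vanishes in $\D$ exactly on $\Lambda$, counting multiplicities,
\item[(iii)] the inequality
\begin{equation}\label{explicit}
\sum_{n\Ge1}(w_n-w_{n+1})\,a_n\overline{a_{n+1}}\Le\max_{z\in\T}\,|z-1|^2\sum_{j,k\Ge1}w_{\max\{j,k\}}\,a_j\overline{a_k}\,z^{j-k}
\end{equation}
holds for every finitely supported sequence $\{a_n\}_{n\Ge1}$ for which the left-hand side is real.
\end{itemize}
\end{theorem}

\begin{remark}
Thus the subspaces $I_\Lambda$, which have finite codimension, decide the Beurling property for invariant subspaces of every index. We do not obtain a characterization for operators which are not contractions. No part of a norm-increasing operator has an extraneous zero, so the examples in \cite{K2026,Su2026} show that (ii) does not imply (i) in Theorem~\ref{main} for such operators. Nevertheless, a norm-increasing operator has Wold-type decomposition whenever its Cauchy dual satisfies $(\star)$, since Wold-type decomposition passes to Cauchy duals \cite[Corollary~2.9]{S2001}.
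\end{remark}

The proofs have two main ingredients$:$
\begin{itemize}
\item an invertible contraction satisfying $(\star)$ is unitary (Theorem~\ref{rigidity}),
\item a vector violating $(\star)$ can be completed to one which produces an extraneous zero, and this zero survives approximation (Lemmas~\ref{completion} and~\ref{hurwitz}).
\end{itemize}
The first occupies Sections~\ref{S2} and~\ref{S3}. The second is in Section~\ref{S4}, where Theorems~\ref{main}--\ref{radial} are proved. Section~\ref{S5} contains examples, including weighted shifts on rooted and rootless directed trees.

\section{Dilation theoretic necessities}\label{S2}

In this section and the next, $A$ is an invertible contraction on a Hilbert space $\mathcal Z$, and $A=V|A|$ is its polar decomposition. Thus $V$ is unitary. Put
\[
R=\big((I-|A|)(I+|A|)^{-1}\big)^{1/2},\qquad \mathcal D=\overline{R\mathcal Z},\qquad B=(I-R^4)^{-1}.
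\]
Here $\|R\|<1$ and $B\Ge I+R^4$. Since $A'-A=V(|A|^{-1}-|A|)=4VRBR$, the form \eqref{beta} of $A$ is
\begin{equation}\label{betaA}
\beta(y)=4\inp{BRy}{RV^*y},\quad y\in\mathcal Z.
\end{equation}
Let $U$ be a unitary dilation of $A$ on $\mathcal K\supseteq\mathcal Z$. For $k\in\mathcal K$, let $\sigma_k$ be the scalar spectral measure of $U$ at $k$. For $k\in\mathcal Z$, this agrees with the earlier notation.

The next lemma rearranges the two standard wandering subspaces of $U$ (see \cite[Chapter~II]{SF}). The idea of studying $A$ through a unitary perturbation, here $V$, goes back to Clark \cite{C1972}.

\begin{lemma}\label{J}
There is a contraction $J:L^2(m;\mathcal D)\oplus L^2(m;\mathcal D)\to\mathcal K$ such that $J(zs,zd)=UJ(s,d)$ and
\begin{equation}\label{Jeq}
(U-V)h=2J(Rh,0),\qquad (U+V)Re=2J(0,e),\qquad h\in\mathcal Z,\ e\in\mathcal D.
\end{equation}
Moreover, $\sigma_{J(s,d)}\Le(\|s(z)\|^2+\|d(z)\|^2)\,m$.
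\end{lemma}

\begin{proof}
Let $D=(I-|A|^2)^{1/2}=R(I+|A|)$, and let $X:\mathcal Z\to\mathcal K$ be either $U-A$ or $V-U|A|$. Expanding the inner product and using $A^*V=|A|$, we find that $\inp{U^nXh}{Xh'}$ equals $\inp{Dh}{Dh'}$ for $n=0$ and vanishes for $n\Ge1$. Hence there are isometries $\Phi,\Phi_*:L^2(m;\mathcal D)\to\mathcal K$ with
\[
\Phi(z^nDh)=U^n(U-A)h,\qquad \Phi_*(z^nDh)=U^n(V-U|A|)h,\qquad n\in\mathbb Z.
\]
Set $J(s,d)=\frac12\big(\Phi(d+s)+\Phi_*(d-s)\big)$. This is a contraction by the parallelogram law. Further,
\[
2J(Dh,0)=(U-V)(I+|A|)h,\qquad 2J(0,Dh)=(U+V)(I-|A|)h=(U+V)RDh.
\]
These identities give \eqref{Jeq}, since $I+|A|$ is invertible and $D\mathcal Z$ is dense in $\mathcal D$. Finally, $J$ intertwines two unitary operators, and hence their spectral projections. This gives the last assertion.
\end{proof}

Call $(y,s,d)$ an {\it admissible triple} if $y\in\mathcal Z$ and there are $s_0,d_0\in C(\T;\mathcal D)$ with
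\[
y=J(s_0,d_0),\qquad s=(z-1)s_0,\qquad d=(z-1)d_0.
\]
Admissible triples form a vector space. For such a triple, Lemma~\ref{J} shows that $\sigma_y$ has bounded density and
\begin{equation}\label{density}
|z-1|^2\rho_y(z)\Le\|s(z)\|^2+\|d(z)\|^2\quad\text{a.e. on }\T.
\end{equation}
For $r>0$, $r\neq1$, and $e\in\mathcal D$, define
\[
F_r=R(V+r)(V-r)^{-1}R,\qquad y_r(e)=\sqrt r\,(V-r)^{-1}VRe,\qquad \alpha_r(z)=\sqrt r\,\frac{z-1}{z-r}.
\]
Then $F_{1/r}=-F_r^*$ and
\begin{equation}\label{data}
2Ry_r(e)=r^{1/2}(F_re+R^2e),\qquad 2RV^*y_r(e)=r^{-1/2}(F_re-R^2e).
\end{equation}
Also, $|\alpha_r|\Le1$ on $\T$, because
\begin{equation}\label{distance}
|z-r\zeta|^2=(1-r)^2+r|z-\zeta|^2,\quad z,\zeta\in\T.
\end{equation}

\begin{lemma}\label{triples}
The following statements hold$:$
\begin{itemize}
\item[(i)] every $y\in R\mathcal D+VR\mathcal D$ occurs in an admissible triple of the form $(y,R^2s,d)$ with $s\in C(\T;\mathcal D)$,
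\item[(ii)] $(y_r(e),\alpha_rF_re,\alpha_re)$ is admissible for every $e\in\mathcal D$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $h=Re$ in \eqref{Jeq}. Adding and subtracting the two identities gives
\[
Re=J(\overline zR^2e,\overline ze),\qquad VRe=J(-R^2e,e),
\]
which proves (i). For $y=y_r(e)$, it follows from \eqref{Jeq} and \eqref{data} that
\[
(U-r)y=(U-V)y+\sqrt r\,VRe=\sqrt r\,J(F_re,e).
\]
Applying $(U-r)^{-1}$ proves (ii).
\end{proof}

\section{Rigidity of invertible contractions}\label{S3}

The following result will be applied to the hyper-ranges of $T$ and $T'$.

\begin{theorem}\label{rigidity}
An invertible contraction which satisfies $(\star)$ is unitary.
\end{theorem}

Throughout this section, assume that $A$ satisfies $(\star)$. That condition applies only when $\overline\zeta\beta(y)$ is exactly real, and we first remove this restriction. The set
\[
\Gamma=\{\zeta\in\T:\im(\overline\zeta\beta(y))\Ge0\text{ for all }y\in\mathcal Z\}
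\]
is the intersection of $\T$ with a closed convex cone. Its boundary $\partial\Gamma$ in $\T$ is therefore finite. Put $E=\partial\Gamma\cup(-\partial\Gamma)$.

\begin{lemma}\label{phase}
Suppose that $1\notin E$. Then there is a constant $C$ such that every admissible triple $(y,s,d)$ satisfies
\begin{equation}\label{key}
\re\beta(y)\Le\|s\|_\infty^2+\|d\|_\infty^2+C\eta\big(\|R^2s\|_\infty+\|d\|_\infty+\eta\big),
\end{equation}
where $\eta=|\im\beta(y)|^{1/2}$.
\end{lemma}

\begin{proof}
If $1\in\Gamma\cup(-\Gamma)$, then one of these two sets contains an arc $\{e^{i\theta}:|\theta|\Le\theta_0\}$ with $0<\theta_0<\pi/2$. Hence $|\re\beta(y)|\Le\eta^2\cot\theta_0$, and \eqref{key} follows.

Otherwise, $\im\beta$ takes both signs. By \eqref{betaA}, $\beta(y)$ depends only on the projection of $y$ onto the closure of $R\mathcal D+VR\mathcal D$. Thus Lemma~\ref{triples}(i) provides admissible triples $(y_\pm,R^2s_\pm,d_\pm)$ with $\im\beta(y_\pm)=\pm1$, which we fix. Given $(y,s,d)$, choose the sign so that $\im\beta(y)\pm\eta^2=0$. For $t\in\mathbb C$,
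\[
\beta(y+ty_\pm)=\beta(y)+c(t)+|t|^2\beta(y_\pm),
\]
where $c:\mathbb C\to\mathbb C$ is real-linear. Since $\im c$ vanishes on a real line through the origin, there is $t$ such that $|t|=\eta$ and $c(t)$ is real and non-negative. Then $\beta(y+ty_\pm)$ is real. By $(\star)$ and \eqref{density},
\[
\re\beta(y)+\eta^2\re\beta(y_\pm)\Le\|s+tR^2s_\pm\|_\infty^2+\|d+td_\pm\|_\infty^2.
\]
Expand the squares pointwise and use $\inp{s(z)}{R^2s_\pm(z)}=\inp{R^2s(z)}{s_\pm(z)}$ to obtain \eqref{key}.
\end{proof}

\begin{lemma}\label{limit}
If $1\notin E$, then $\lim_{r\uparrow1}\re\inp{F_re}{e}=0$ for every $e\in R^2\mathcal Z$.
\end{lemma}

\begin{proof}
{\it Step 1. The operators $F_rR^2$ are uniformly bounded.}
Let $e\in\mathcal D$ be a unit vector, and put $\gamma=\|R^2F_re\|$. By \eqref{betaA} and \eqref{data},
\[
\beta(y_r(e))=\inp{BF_re}{F_re}-\inp{BR^4e}{e}-2i\im\inp{BR^2F_re}{e}.
\]
The real part is at least $\|F_re\|^2+\gamma^2-\|B\|$, and the imaginary part has modulus at most $2\|B\|\gamma$. Apply \eqref{key} to the triple of Lemma~\ref{triples}(ii). The terms $\|F_re\|^2$ cancel, leaving
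\[
\gamma^2\Le\|B\|+1+C'\sqrt\gamma\,(\gamma+1+\sqrt\gamma),
\]
with $C'$ independent of $r$ and $e$. Thus $\gamma$ is bounded. As $F_r$ vanishes on $\mathcal D^\perp$, we get $\sup_r\|R^2F_r\|<\infty$. The assertion follows from $F_rR^2=-(R^2F_{1/r})^*$.

\smallskip
{\it Step 2. The limit is zero.}
Fix $e\in R^2\mathcal Z$. The vectors $F_re$ are bounded by Step~1, and $\re\inp{F_re}{e}\Ge0$ for $r<1$. If the conclusion fails, there are $r_n\uparrow1$ such that
\[
F_{r_n}e-F_{1/r_n}e=(F_{r_n}+F_{r_n}^*)e
\]
converges weakly to some $v\in\mathcal D$ with $\inp{v}{e}>0$. Consider the admissible triples $(y_n,s_n,d_n)$ given by
\begin{gather*}
y_n=y_{r_n}(e)-y_{1/r_n}(e),\\
s_n=\alpha_{r_n}F_{r_n}e-\alpha_{1/r_n}F_{1/r_n}e,\qquad d_n=(\alpha_{r_n}-\alpha_{1/r_n})e.
\end{gather*}
By \eqref{data}, both $2Ry_n$ and $2RV^*y_n$ tend weakly to $v$. We have $\alpha_r(1)=0$, and $\alpha_r(z)\to1$ as $r\to1$ for $z\neq1$. Hence $s_n-\alpha_{r_n}v$ and $d_n$ are uniformly bounded and tend weakly to $0$ at every point of $\T$. They are therefore weakly null in $C(\T;\mathcal D)$. To see this, embed that space isometrically in the continuous functions on the product of $\T$ and the weakly compact unit ball of $\mathcal D$, and use dominated convergence.

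Now apply Mazur's theorem to the weakly null sequence
\[
(2Ry_n-v,\ 2RV^*y_n-v,\ s_n-\alpha_{r_n}v,\ d_n).
\]
For every $\varepsilon>0$, it gives a convex combination $(y,s,d)$ of the triples $(y_n,s_n,d_n)$ with
\[
\|2Ry-v\|<\varepsilon,\quad \|2RV^*y-v\|<\varepsilon,\quad \|s\|_\infty<\|v\|+\varepsilon,\quad \|d\|_\infty<\varepsilon.
\]
As $\varepsilon\to0$, \eqref{betaA} shows that $\beta(y)\to\inp{Bv}{v}$, which is real. Thus \eqref{key} yields
\[
\|v\|^2+\|R^2v\|^2\Le\inp{Bv}{v}\Le\|v\|^2.
\]
Since $R$ is injective on $\mathcal D$, this forces $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Suppose that $R\neq0$, and choose a nonzero $e\in R^2\mathcal Z$. Let $\tau\neq0$ be the scalar spectral measure of $V$ at $Re$. Replacing $A$ by $\overline\zeta A$ leaves $R$ unchanged and multiplies $V$ and $E$ by $\overline\zeta$. Hence Lemma~\ref{limit} gives
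\[
\lim_{r\uparrow1}\int_\T\frac{1-r^2}{|z-r\zeta|^2}\,d\tau(z)=0,\quad \zeta\in\T\setminus E.
\]
By Fatou's theorem, the Poisson integral of $\tau$ has a positive, possibly infinite, radial limit at $\tau$-almost every point. So $\tau$ is carried by the finite set $E\subseteq\Gamma\cup(-\Gamma)$. After a rotation, we may assume that $\tau(\{1\})>0$ and $1\in\Gamma\cup(-\Gamma)$.

Let $y_0\neq0$ be the projection of $Re$ onto $\ker(V-I)$. Then $Ry_0\neq0$, because $\inp{Ry_0}{e}=\|y_0\|^2$. Put $N=RBR$. The self-adjoint operator $\im(VN)$ is semidefinite, and its quadratic form at $y_0$ equals $\im\inp{Ny_0}{y_0}=0$. It therefore annihilates $y_0$, that is,
\[
VNy_0=NV^*y_0=Ny_0.
\]
Thus $y=Ny_0$ is a nonzero vector of $R\mathcal D$ fixed by $V$. By Lemma~\ref{triples}(i), $\sigma_y$ has bounded density. By Lemma~\ref{J}, $(U-I)y=2J(Ry,0)$, and so $|z-1|^2\rho_y\Le4\|Ry\|^2$. On the other hand,
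\[
\beta(y)=4\inp{BRy}{Ry}>4\|Ry\|^2.
\]
This contradicts $(\star)$. Hence $R=0$ and $A=V$.
\end{proof}

\section{Proofs of Theorems~\ref{main}--\ref{radial}}\label{S4}

We begin with the construction of an extraneous zero. Write $\wT=T\oplus S$.

\begin{lemma}\label{completion}
Let $T$ be a left-invertible contraction, and suppose that $y=Tx$ violates $(\star)$. Then there are $\lambda\in\D\setminus\{0\}$, $c\neq0$, and an invertible element $\phi$ of $H^\infty$ such that $f=x\oplus\phi$ satisfies
\begin{equation}\label{evaluation}
\inp{p(\wT)f}{\wT f}=c\,p(\lambda)\quad\text{for every polynomial }p.
\end{equation}
In particular, $\wT|_{[f]}$ has an extraneous zero at $\lambda$. If $\rho_y$ is a trigonometric polynomial, then $\phi$ is rational.
\end{lemma}

\begin{proof}
By assumption, $\beta(y)=b\zeta$, where $\zeta\in\T$ and $b>\kappa:=\esssup|z-\zeta|^2\rho_y$. Put $\lambda=r\zeta$. If $r<1$ is close enough to $1$, then \eqref{distance} gives
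\[
|z-\lambda|^2\rho_y\Le(1-r)^2\|\rho_y\|_\infty+r\kappa<rb.
\]
Let $\phi$ be an outer function with $|\phi|^2=rb|z-\lambda|^{-2}-\rho_y$ on $\T$. It is invertible in $H^\infty$, and the last assertion follows from the Fej\'er--Riesz theorem.

The measure $\sigma_{\wT f}=rb|z-\lambda|^{-2}m$ is a multiple of the harmonic measure of $\lambda$. Hence $\inp{\wT^nf}{\wT f}=c\lambda^n$ for $n\Ge1$, where $c=b\overline\zeta/(1-r^2)$. The form \eqref{beta} vanishes for isometries, so
\[
\inp{\wT f}{f}=\beta(y)+\inp{\wT^2f}{\wT f}=b\zeta+c\lambda^2=\overline c.
\]
This proves \eqref{evaluation}. It follows that $k=\wT f$ satisfies $(\wT|_{[f]})^*k=\overline\lambda k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (i)$\Rightarrow$(ii) was noted in the introduction, and (ii)$\Rightarrow$(iii) is Lemma~\ref{completion}.

Assume (iii), and let $T_0$ be a part of $T\oplus W$, acting on $\mathcal M$. If $y=y_1\oplus y_2\in T_0\mathcal M$, then $y_1$ lies in the range of $T$ and $\sigma_{y_1}\Le\sigma_y$. Moreover, $\beta(y)=\beta(y_1)$ by the second expression in \eqref{beta}. Thus every part of $T\oplus W$ satisfies $(\star)$.

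Let $\mathcal Z=T_0'^{\infty}(\mathcal M)\subseteq T_0\mathcal M$. The operator $T_0'$ maps $\mathcal Z$ bijectively onto itself. Since $T_0^*T_0'=I$, the subspace $\mathcal Z$ is invariant under $T_0^*$, and $T_0^*|_{\mathcal Z}=(T_0'|_{\mathcal Z})^{-1}$. Hence the compression $A$ of $T_0$ to $\mathcal Z$ is an invertible contraction with
\[
A^*=T_0^*|_{\mathcal Z},\qquad A'=T_0'|_{\mathcal Z}.
\]
For $y\in\mathcal Z$, both $\sigma_y$ and $\beta(y)$ are therefore the same for $A$ as for $T_0$. So $A$ satisfies $(\star)$, and it is unitary by Theorem~\ref{rigidity}. As $T_0$ is a contraction, $\mathcal Z$ reduces $T_0$ to $A$. In particular, $\mathcal Z\subseteq T_0^\infty(\mathcal M)$.

The restriction of $T_0$ to $T_0^\infty(\mathcal M)$ is an invertible part of $T\oplus W$, so it too is unitary by Theorem~\ref{rigidity}. Since $I-T_0^*T_0\Ge0$, we have $T_0^*T_0=I$, and hence $T_0'=T_0$, on this subspace. Thus $T_0^\infty(\mathcal M)=\mathcal Z$, and (i) follows from \eqref{duality}.
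\end{proof}

To remove the summand $S$, we imitate it by functions concentrated near $\T$. Zeros placed densely along curves play a related role in the explicit constructions of \cite{HP2004,LXY2026}. For $g$ in $\mathscr H$ or $\mathscr H\oplus H^2$, put
\[
\ex(g)=\inf\{\|pg\|:p\text{ a polynomial},\ p(0)=1\}.
\]
This is the norm of the projection of $g$ onto $[g]\ominus z[g]$.

\begin{lemma}\label{hurwitz}
Let $T=M_z$ on a function space $\mathscr H$, and let $f=x\oplus\phi$ be as in Lemma~\ref{completion}. Suppose that $f_n\to x$ weakly in $\mathscr H$ and that
\begin{itemize}
\item[(a)] $\|pf_n\|\to\|pf\|$ for every polynomial $p$,
\item[(b)] $\liminf_n\ex(f_n)\Ge\ex(f)$.
\end{itemize}
Then $h_{f_n}$ has a zero in $\D$ for all large $n$.
\end{lemma}

\begin{proof}
Let $G$ be the projection of $f$ onto $[f]\ominus z[f]$. Then $G=\lim p_jf$ for some polynomials with $p_j(0)=1$. Since $1/\phi\in H^\infty$, the $p_j$ converge in $H^2$ to a function $h$, and $G=hx\oplus h\phi$. We have $h(0)=1$, while $c\,h(\lambda)=\inp{G}{zf}=0$ by \eqref{evaluation}.

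Put $G_n=h_{f_n}f_n$. By orthogonality, (a) and (b),
\[
\limsup_n\|p_jf_n-G_n\|^2=\limsup_n\big(\|p_jf_n\|^2-\ex(f_n)^2\big)\Le\|p_jf-G\|^2.
\]
For each $j$, $p_jf_n\to p_jx$ weakly. Letting $j\to\infty$, we conclude that $G_n\to hx$ weakly.

Choose a scalar coordinate in which $x$ is not identically zero. In that coordinate, $f_n\to x$ and $G_n\to hx$ locally uniformly. Hence $h_{f_n}\to h$ uniformly on every circle $|z|=t<1$ which avoids the zeros of that coordinate of $x$. By the maximum principle, the convergence is locally uniform in $\D$. Hurwitz's theorem completes the proof.
\end{proof}

We need two facts from the theory of dual algebras. Let $T$ be a contraction on a separable Hilbert space such that $T^n\to0$ and $T^{*n}\to0$ strongly, and $\|\psi(T)\|=\|\psi\|_\infty$ for all $\psi\in H^\infty$. Write $[g\otimes k]$ for the weak* continuous functional $\psi\mapsto\inp{\psi(T)g}{k}$ on $H^\infty$. Then the following hold (see \cite[Chapters~III and~VI]{BFP1985}, in whose terminology $T\in\mathbb A\cap C_{00}$ and its dual algebra has property $X_{0,1}$)$:$
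\begin{itemize}
\item[(D1)] If $g_n\to0$ weakly, then $\|[g_n\otimes k]\|+\|[k\otimes g_n]\|\to0$ for every $k$.
\item[(D2)] If $L$ is weak* continuous on $H^\infty$ and $\|L-[g\otimes k]\|<\varepsilon^2$, then $L=[g'\otimes k']$ for some $g',k'$ with $\|g'-g\|<\varepsilon$ and $\|k'-k\|<\varepsilon$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{bergman}]
The implication (i)$\Rightarrow$(ii) is clear, and (iii)$\Rightarrow$(i) follows from Theorem~\ref{main}, since the hyper-range of $T=M_z$ is trivial.

Suppose that (iii) fails. Let $f=x\oplus\phi$ be given by Lemma~\ref{completion}, and let $G$ and $p_j$ be as in the proof of Lemma~\ref{hurwitz}. The nonzero kernel vectors are eigenvectors of $T^*$. They span a dense subspace, and their eigenvalues form a dense subset of $\D$. Hence $T^{*n}\to0$ strongly and $\|\psi(T)\|=\|\psi\|_\infty$, so (D1) and (D2) apply.

The functional $L_k(\psi)=\int\psi\overline z^k|\phi|^2\,dm$ has norm $\|\phi\|_2^2$. By (D2), $L_k=[u_k\otimes v_k]$ for some $u_k,v_k$ of norm less than $\|\phi\|_2+1/k$. Since $\inp{T^ku_k}{v_k}=\|\phi\|_2^2$, for each fixed $j\Ge0$ we have
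\[
\|T^ju_k-T^{*(k-j)}v_k\|^2\Le2(\|\phi\|_2+1/k)^2-2\|\phi\|_2^2\longrightarrow0\quad(k\to\infty).
\]
As $[u_k\otimes T^{*(k-j)}v_k]=L_j$, it follows that $[u_k\otimes T^ju_k]\to L_j$ in norm. The case $j=0$ also shows that $u_k\to0$ weakly, because $T^k\to0$ strongly. Put $g_k=x+u_k$. By (D1), for every polynomial $p$,
\[
[g_k\otimes pg_k]\longrightarrow[f\otimes pf]\quad\text{in norm},
\]
where the functional on the right is formed with $\wT$. Evaluating at $p$ gives $\|pg_k\|\to\|pf\|$.

After passing to a subsequence of $\{g_k\}$, we may thus assume that
\[
[g_n\otimes p_ng_n]\to[f\otimes G],\qquad \|p_ng_n\|\to\|G\|.
\]
By (D2), there are $f_n,k_n\in\mathscr H$ with $[f_n\otimes k_n]=[f\otimes G]$, $\|f_n-g_n\|\to0$ and $\|k_n\|\to\|G\|$. Then $f_n\to x$ weakly, and condition (a) of Lemma~\ref{hurwitz} holds. If $p(0)=1$, then
\[
\inp{pf_n}{k_n}=\inp{pf}{G}=\|G\|^2.
\]
So $\ex(f_n)\Ge\|G\|^2/\|k_n\|\to\ex(f)$, which is (b). By Lemma~\ref{hurwitz}, (ii) fails.
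\end{proof}

We turn to radial norms. Put $\delta_n=w_n-w_{n+1}$ and $w_\infty=\lim w_n$. Let $y=\sum_{n\Ge1}a_nz^n$ belong to $H^2(w)$ or to $H^2(w)\otimes\ell^2$. By \eqref{beta} and a comparison of Fourier coefficients,
\begin{equation}\label{formulas}
\beta(y)=\sum_{n\Ge1}\delta_n\inp{a_n}{a_{n+1}},\qquad
\rho_y(z)=w_\infty\|y(z)\|^2+\sum_{n\Ge1}\delta_n\Big\|\sum_{j=1}^na_jz^j\Big\|^2,
\end{equation}
where the term with $w_\infty$ is omitted if $w_\infty=0$. For a scalar polynomial $y$, the density $\rho_y$ is the double sum in \eqref{explicit}.

\begin{lemma}\label{fejer}
If $(\star)$ fails in one of these spaces, then it fails with $\zeta=1$ for a polynomial $y$ in that space.
\end{lemma}

\begin{proof}
Let $y$ and $\zeta$ violate $(\star)$, and let $\kappa>0$ be the right-hand side. Then $\rho_y$ is dominated by the continuous function $\varrho=\min\{\|\rho_y\|_\infty,\kappa|z-\zeta|^{-2}\}$. Let $K_N$ be the Fej\'er kernels and $y_N$ the Fej\'er means of $y$. By \eqref{formulas} and the Cauchy--Schwarz inequality, $\rho_{y_N}\Le K_N*\varrho$, and $K_N*\varrho\to\varrho$ uniformly. Also, $\beta(y_N)\to\beta(y)\neq0$. Hence, for large $N$, the polynomial $y_N$ violates $(\star)$ at $\zeta_N=\beta(y_N)/|\beta(y_N)|$. By \eqref{formulas}, $y_N(\zeta_Nz)$ violates it at $1$.
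\end{proof}

\begin{proof}[Proof of Theorem~\ref{radial}]
Let $q$ be a polynomial whose zero sequence is $\Lambda\subseteq\D$. Since polynomials are dense, $[q]$ has codimension at most $\deg q$, and so $[q]=I_\Lambda$. It follows that a rational function with no poles in $\overline\D$ and no zeros on $\T$ generates $I_\Lambda$, where $\Lambda$ is its zero sequence in $\D$.

The implication (i)$\Rightarrow$(ii) is now clear, and (iii)$\Rightarrow$(i) follows from Lemma~\ref{fejer} and Theorem~\ref{main}. Suppose that (iii) fails. Lemma~\ref{completion} gives $f=x\oplus\phi$, where $x$ is a polynomial and $\phi$ is rational. To show that (ii) fails, it suffices to satisfy the hypotheses of Lemma~\ref{hurwitz} with rational functions of the kind just described. Approximation by Taylor polynomials shows that
\begin{equation}\label{lower}
\|hx\|^2+\|h\phi\|_2^2\Ge\ex(f)^2,\quad h\in H^2,\ h(0)=1.
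\end{equation}

\smallskip
{\it Case 1. $w_\infty=0$.}
For $0<r<1$, the sequence $w_nr^{-2n}$ tends to infinity. Let $\mu_r$ be its minimum, attained at $N=N(r)$. As $r\uparrow1$, we have $w_N\Le\mu_r\to0$, and hence $N\to\infty$. Put
\[
f_r=x+w_N^{-1/2}z^N\phi.
\]
For $r$ near $1$, this function has no zeros on $\T$. Since $r^{2k}\Le w_{N+k}/w_N\Le1$, condition (a) holds as $r\uparrow1$, and $f_r\to x$ weakly.

To prove (b), let $p_r$ be polynomials with $p_r(0)=1$ such that $\|p_rf_r\|$ has a finite limit along some sequence $r\uparrow1$. Write
\begin{equation}\label{split}
\|p_rf_r\|^2=\sum_{n\Ge0}(w_n-\mu_rr^{2n})\,|\widehat{p_rf_r}(n)|^2+\mu_r\int_\T|p_r(rz)f_r(rz)|^2\,dm.
\end{equation}
All terms are non-negative. The modulus of $\sqrt{\mu_r}f_r(rz)=\sqrt{\mu_r}\,x(rz)+z^N\phi(rz)$ tends uniformly on $\T$ to $|\phi|$, which is bounded below. Hence the functions $p_r(rz)$ are bounded in $H^2$, and a subsequence converges weakly to some $h$ with $h(0)=1$. Along it, the Taylor coefficients of $p_rf_r$ converge to those of $hx$. By Fatou's lemma and weak lower semicontinuity, the limit of \eqref{split} is at least $\|hx\|^2+\|h\phi\|_2^2$. Now (b) follows from \eqref{lower}.

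\smallskip
{\it Case 2. $w_\infty>0$.}
Let $\psi$ be a rational outer function with $|\psi|^2=|x|^2+|\phi|^2/w_\infty$ on $\T$. By Carath\'eodory's theorem, there are finite Blaschke products $b_n$ converging locally uniformly to $x/\psi$. Put $f_n=b_n\psi$, so that $f_n\to x$ weakly. We have $\|g\|^2=w_\infty\|g\|_2^2+\|Kg\|_2^2$ for a compact diagonal operator $K$ on $H^2$. If polynomials $q_n$ tend weakly to $h$ in $H^2$, then $q_nf_n\to hx$ weakly, and so
\[
\|q_nf_n\|^2=w_\infty\|q_n\psi\|_2^2+\|K(hx)\|_2^2+o(1).
\]
Moreover, $w_\infty\|h\psi\|_2^2+\|K(hx)\|_2^2=\|hx\|^2+\|h\phi\|_2^2$. Taking $q_n=p$ gives (a). Any sequence $q_n$ with $\|q_nf_n\|$ bounded is bounded in $H^2$, so (b) follows from weak compactness and \eqref{lower}.
\end{proof}

In infinite multiplicity, the criterion reduces to the positivity of one quadratic form.

\begin{corollary}\label{measure}
Assume \eqref{weights} and $w_n\to0$. Then $M_z$ on $H^2(w)\otimes\ell^2$ has the Beurling property if and only if there is a probability measure $\nu$ on $\T$ such that
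\begin{equation}\label{certificate}
\re\sum_{n\Ge1}\delta_na_n\overline{a_{n+1}}\Le\sum_{n\Ge1}\delta_n\int_\T\Big|(z-1)\sum_{j=1}^na_jz^j\Big|^2d\nu(z)
\end{equation}
for every finitely supported complex sequence $\{a_n\}_{n\Ge1}$.
\end{corollary}

\begin{proof}
If \eqref{certificate} holds, sum it over the coordinates of a vector-valued polynomial, and apply Lemma~\ref{fejer} and Theorem~\ref{main}.

Conversely, the Beurling property gives $(\star)$ by Theorem~\ref{bergman}. Consider the finite sums of functions $|z-1|^2\rho_y-\beta(y)$, where $y$ runs over the scalar polynomials with real coefficients and $y(0)=0$. They form a convex cone in the real space $C(\T)$. Each sum comes from one vector-valued polynomial, so by $(\star)$ none of them is strictly negative on all of $\T$. The Hahn--Banach theorem gives a probability measure $\nu$ which is non-negative on the cone. The functions in the cone are invariant under $z\mapsto\overline z$, so we may take $\nu$ to be invariant as well. Then both sides of \eqref{certificate} are Hermitian forms with real coefficients. The inequality holds for real sequences, and hence for complex ones.
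\end{proof}

\section{Examples}\label{S5}

We first show how Shimorin's theorem from \cite{S2003} follows by testing \eqref{explicit} at a single point.

\begin{example}
For $A^2_1$, we have $\delta_n=4/\big((n+1)(n+2)(n+3)\big)$. Let $\nu$ be the point mass at $-1$, and write $a_n=c_n+c_{n-1}$ with $c_0=0$. Then \eqref{certificate} follows from
\[
\sum_{n\Ge1}\delta_n(c_n+c_{n-1})(c_{n+1}+c_n)\Le4\sum_{n\Ge1}\delta_nc_n^2,\quad c_n\Ge0.
\]
Let $M$ be the symmetric matrix of the left-hand side; its entries are non-negative. Put $\gamma_n=(n+2)^2-\frac12$ and $b_n=\gamma_n+\gamma_{n-1}=2(n+1)(n+2)$. For $\gamma=\{\gamma_n\}_{n\Ge1}$ and $n\Ge1$,
\[
2(M\gamma)_n\Le\delta_{n-1}b_{n-1}+\delta_n(b_n+b_{n+1})+\delta_{n+1}b_{n+2}=8\delta_n\gamma_n.
\]
The Schur test gives the required inequality, so the shift on $A^2_1\otimes\ell^2$ has the Beurling property. For $-1<\alpha<1$, the function $(1-t)^{\alpha-1}$ has positive Taylor coefficients $\kappa_j$. The map $g\mapsto\{\sqrt{\kappa_j}z^jg\}_{j\Ge0}$ then identifies the shift on $A^2_\alpha$ with a part of that operator.
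\end{example}

\begin{example}
The summand $S$ cannot be omitted from Theorem~\ref{main}(ii). All parts of $T=S/2$ have Wold-type decomposition. However, for $y=z+\dots+z^N$, we have $\beta(y)=\frac32(N-1)$, while $\rho_y/N$ converges uniformly to the Poisson kernel of the point $1/2$. Thus $\max_\T|z-1|^2\rho_y/N\to4/3$, and $(\star)$ fails for large $N$.
\end{example}

Finally, we apply Theorem~\ref{self-dual} to the operators studied in \cite{CT2026}. Let $S_{\boldsymbol\lambda}$ be a left-invertible weighted shift with positive weights on a directed tree with vertex set $\mathcal V$. Thus $S_{\boldsymbol\lambda}e_u=\sum_{v\in\mathsf{Chi}(u)}\lambda_ve_v$, where $\mathsf{Chi}(u)$ is the set of children of $u$ (see \cite{JJS2012}). Put $d_u=\|S_{\boldsymbol\lambda}e_u\|$.

\begin{proposition}\label{tree}
Suppose that there are numbers $t_u>0$ such that
\begin{equation}\label{riccati}
t_u+\sum_{v\in\mathsf{Chi}(u)}\frac{\lambda_v^2}{d_u^2}\,\frac{(d_v+d_v^{-1})^2}{4t_v}\Le2,\quad u\in\mathcal V.
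\end{equation}
Then every part of $S_{\boldsymbol\lambda}$ has Wold-type decomposition.
\end{proposition}

\begin{proof}
For $x\in\ell^2(\mathcal V)$, put $c_u=d_u|x(u)|$, so that $\|S_{\boldsymbol\lambda}x\|^2=\sum c_u^2$. Since $S_{\boldsymbol\lambda}^*S_{\boldsymbol\lambda}e_v=d_v^2e_v$, the left-hand side of \eqref{numerical} is at most
\[
\sum_u\sum_{v\in\mathsf{Chi}(u)}\frac{\lambda_v}{d_u}(d_v+d_v^{-1})c_uc_v
\Le\sum_u\sum_{v\in\mathsf{Chi}(u)}\Big(t_vc_v^2+\frac{\lambda_v^2}{d_u^2}\frac{(d_v+d_v^{-1})^2}{4t_v}c_u^2\Big).
\]
By \eqref{riccati}, this is at most $2\sum c_u^2$. Now apply Theorem~\ref{self-dual}.
\end{proof}

\begin{example}
Suppose that the tree is rooted and that
\begin{equation}\label{window}
\frac{n}{n+1}\Le\|S_{\boldsymbol\lambda}e_v\|^2\Le\frac{n+1}{n}
\end{equation}
whenever $v$ is at distance $n\Ge1$ from the root. Take $t_v=(2n+1)/(2n+2)$ at distance $n\Ge0$. For $n\Ge1$, we have $(d_v+d_v^{-1})^2/(4t_v)\Le(2n+1)/(2n)$, which gives \eqref{riccati}. Hence $S_{\boldsymbol\lambda}$ has the Beurling property. In particular, so does every unilateral weighted shift whose weights lie termwise between those of the Bergman shift and those of the Dirichlet shift, however they oscillate.

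Now suppose that the tree is rootless, and fix a two-sided infinite directed path. Assume that $d_v=1$ and $\lambda_v\Le1/3$ on the path, and that \eqref{window} holds at distance $n\Ge1$ from it. Take $t_v=1/3$ on the path and the previous values off it. At a vertex of the path, the left-hand side of \eqref{riccati} is at most $\frac13+\frac19\cdot3+\frac89\cdot\frac32=2$. Thus every part of $S_{\boldsymbol\lambda}$ has Wold-type decomposition.
\end{example}

\section*{Appendix: A self-dual criterion}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For invertible $T$, the numerical radius of $T+T^{*-1}$ has been used to estimate the distance from $T$ to the unitary operators (see \cite{BC2013}). In the left-invertible case, we use it to obtain a discrete Hardy inequality along orbits.

\begin{proof}[Proof of Theorem~\ref{self-dual}]
Since \eqref{numerical} passes to parts, it suffices to treat $T$ itself. Put $K=T+T'$. For $\zeta\in\T$, the form
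\[
Q_\zeta(y,g)=2\inp{y}{g}-\tfrac12\overline\zeta\inp{Ky}{g}-\tfrac12\zeta\inp{y}{Kg}
\]
is positive semidefinite on $T\mathcal H$. Let $\{y_n\}$ be nonzero vectors with $Ty_n=y_{n+1}$, indexed by $n\Ge0$ or by $n\in\mathbb Z$. Put $\theta_n=\log(\|y_{n+1}\|/\|y_n\|)$. Let $c_n\Ge0$ be finitely supported, with $c_0=0$ in the one-sided case, and set
\[
Y_\zeta=\sum_nc_n\overline\zeta^{\,n}\frac{y_n}{\|y_n\|}\in T\mathcal H.
\]
Since $\inp{Ky_n}{y_{n+1}}=\|y_{n+1}\|^2+\|y_n\|^2$ and $2\cosh\theta\Ge2+\theta^2$,
\begin{equation}\label{hardy}
0\Le\int_\T Q_\zeta(Y_\zeta,Y_\zeta)\,dm(\zeta)\Le\sum_n(c_{n+1}-c_n)^2-\sum_n\theta_n^2c_nc_{n+1}.
\end{equation}

First let $y_n=T^nx$, $n\Ge0$, where $x\neq0$. Take $c_n=\sqrt n$ for $n\Le N$, let $c_n$ then decrease linearly to $0$ in $L$ steps, and let $L\to\infty$. By \eqref{hardy},
\[
\sum_{n=1}^{N-1}n\theta_n^2\Le1+\sum_{n=1}^{N-1}\frac1{4n}.
\]
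As $\theta_n\Le n\theta_n^2+1/(4n)$, we get $\sum_{n=1}^{N-1}\theta_n\Le\frac12\log N+O(1)$. That is,
\begin{equation}\label{growth}
\|T^Nx\|=O(\sqrt N),\quad x\in\mathcal H.
\end{equation}

Next, let $y_0$ be a unit vector in $\mathcal Z=T^\infty(\mathcal H)$. Since $T$ maps $\mathcal Z$ onto itself, $y_0$ lies on a two-sided orbit $\{y_n\}$. Take $c_n=\max\{1-|n|/L,0\}$. The first sum in \eqref{hardy} is $2/L$, so letting $L\to\infty$ shows that all $\theta_n$ vanish. Thus $T|_{\mathcal Z}$ is unitary. Moreover, by \eqref{hardy} and the Cauchy--Schwarz inequality, $\int Q_\zeta(Y_\zeta,Tx)\,dm(\zeta)\to0$ for every $x\in\mathcal H$. This means that
\[
4\inp{y_0}{Tx}=\inp{Ky_{-1}}{Tx}+\inp{y_1}{KTx}.
\]
Using $T^*T'=I$, we rewrite it as
\[
2\inp{y_0}{Tx}=\inp{y_{-1}}{x}+\inp{y_1}{T^2x}.
\]
Consequently, for $h\in\mathcal Z$ and $x\in\mathcal H$, the sequence $\inp{T^nh}{T^nx}$ is an affine function of $n\Ge0$. By \eqref{growth}, it is constant. Hence $T^*Th=h$ for all $h\in\mathcal Z$.

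It follows that $\mathcal Z$ reduces $T$ and that $T'=T$ on $\mathcal Z$. Therefore $T^\infty(\mathcal H)\subseteq T'^\infty(\mathcal H)$. As $T'$ also satisfies \eqref{numerical}, the two hyper-ranges coincide, and \eqref{duality} completes the proof.
\end{proof}

\end{document}
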